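\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\numberwithin{equation}{section}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\mean}{\mathfrak{m}}

\begin{document}

\title[An iterated logarithm bound and dynamical comparison]{An iterated logarithm bound in the generalized type semigroup and dynamical comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
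Let a nonamenable group act amenably on a compact metrizable space $X$ of arbitrary dimension. We show that if $k$ translates of an open set $V$ cover $X$, then any number of copies of $X$ is dynamically subequivalent to $O(100^{\log^* k})$ copies of $V$, where $\log^*$ is the iterated logarithm. It follows that a minimal amenable action has dynamical comparison as soon as it has markers whose covering numbers are bounded by a tower of exponentials. This holds for every action with a free finite-dimensional factor. It also holds for all actions of a group $G$ provided that a certain function attached to $G$, which is finite for every exact group, is bounded by a tower of exponentials.
\end{abstract}

\maketitle

\section{Introduction}
Dynamical comparison is the main tool for proving that a crossed product $C(X)\rtimes_r G$ is classifiable. For an amenable, minimal, topologically free action of a nonamenable group, it implies that the crossed product is purely infinite \cite{M1}. It is therefore important to know whether comparison is automatic for such actions. We use the formulation of Kerr \cite{K} and the generalized type semigroup $W(X,G)$ of Ma \cite{M2}, which makes sense in every dimension.

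\begin{definition}
Let a countable group $G$ act on a compact metrizable space $X$, and let $I,J$ be finite sets. The sets $X\times\{i\}$ are called \emph{sheets}. A \emph{translation} is a map $(x,i)\mapsto(gx,j)$ from one sheet to another, where $g\in G$. For open sets $A\subset X\times I$ and $B\subset X\times J$, we write $[A]\leq[B]$ if every compact subset of $A$ is covered by finitely many open subsets of sheets which have pairwise disjoint translates inside $B$. The resulting classes $[A]$, added by disjoint union, form the ordered semigroup $W(X,G)$ of \cite[Section 2]{M2}.

The action has \emph{dynamical comparison} if $[A]\leq[B]$ for all nonempty open sets $A,B\subset X$ such that $\mu(A)<\mu(B)$ for every invariant Borel probability measure $\mu$.
\end{definition}

The action is \emph{amenable} if for every finite $K\subset G$ and $\epsilon>0$ there are a finite $E\subset G$ and a continuous map $x\mapsto\pi_x$ from $X$ to $\Prob(E)$ with $\|\pi_{gx}-g\pi_x\|_1<\epsilon$ for all $g\in K$ and $x\in X$. An amenable action of a nonamenable group has no invariant probability measure. For such an action, comparison says that $[X]\leq[U]$ for every nonempty open set $U$.

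Gardella, Geffen, Kranz and Naryshkin conjectured that comparison is automatic for minimal amenable actions \cite[Conjecture D]{GGKN}; see also \cite[Problems XXXII and XXXIII]{STW}. They proved this for groups with paradoxical towers, such as nonamenable hyperbolic groups. Recently Glasner and Liu \cite{GL} showed that $3a\leq 2b$ implies $a\leq b$ in the clopen type semigroup of any zero-dimensional action of an amenable group. Elek and Tim\'ar \cite{ET} and Liu, Ma and Wu \cite{LMW} extended their method and settled the conjecture for actions on the Cantor set. Amenability of the action cannot be dropped \cite{BP}. Moreover, the analogue of the conjecture for \'etale groupoids fails in infinite dimension \cite{KM}.

In this paper we make no assumption on the dimension of $X$. Suppose that $k$ translates of an open set $V$ cover $X$. Then trivially $[X]\leq k[V]$, while the conjecture predicts that $k$ can be replaced by $1$ when the action is minimal. Our main result replaces $k$ by an extremely slowly growing function. Write $\log^*t$ for the number of times one has to apply $\log_2$ to $t$ to reach a value at most $1$.

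\begin{customthm}{A}\emph{(Theorem 5.3)}
Let $G\curvearrowright X$ be an amenable action on a compact metrizable space, and suppose that $G$ has a nonamenable subgroup with $s$ generators. If $k$ translates of an open set $V$ cover $X$, then
\[
N[X]\leq 100^{\,2+\log^*(s+k)}\,[V]\qquad\text{for every }N\in\mathbb N.
\]
\end{customthm}

To deduce comparison, it remains to fit that many copies of some $V$ into a given open set. Very little is needed for this. Let $\exp_j$ denote the $j$-th iterate of $t\mapsto 2^t$.

\begin{definition}
Let $K\subset G$ be finite. A \emph{$K$-marker} is a finite disjoint union $T=T_1\sqcup\dots\sqcup T_n$ of open sets for which there are amenable subgroups $H_1,\dots,H_n$ with the following property: if $g\in K$ and $gT_i\cap T_{i'}\neq\emptyset$, then $i=i'$ and $g\in H_i$.
\end{definition}

\begin{customthm}{B}\emph{(Theorem 6.3)}
Let $G\curvearrowright X$ be a minimal amenable action of a countable nonamenable group on a compact metrizable space. Suppose that there is a $j$ such that, for every finite $K\subset G$, the space $X$ is covered by $\exp_j(|K|)$ translates of some $K$-marker. Then the action has dynamical comparison.
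\end{customthm}

Markers can be obtained from a factor of the action, or from the group alone.

\begin{definition}
For finite $K\subset G$, let $\nu_G(K)$ be the least size of the support of a probability measure $a$ on $G$ for which there are a set $A\subset G$ and an amenable subgroup $H$ such that
\begin{enumerate}[label=(\roman*)]
\item $gA\cap A=\emptyset$ for all $g\in K\setminus H$;
\item $a(\{g: gy\in A\})\geq 2/3$ for all $y\in G$.
\end{enumerate}
\end{definition}

\begin{customthm}{C}\emph{(Corollary 6.4)}
A minimal amenable action of a countable nonamenable group $G$ on a compact metrizable space has dynamical comparison in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item It has a finite-dimensional factor on which $G$ acts freely.
\item It has a zero-dimensional factor with amenable stabilizers.
\item There is a $j$ such that $\nu_G(K)\leq\exp_j(|K|)$ for all finite $K\subset G$.
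\end{enumerate}
If the action is also topologically free, then $C(X)\rtimes_rG$ is a Kirchberg algebra satisfying the UCT.
\end{customthm}

The factors in (i) and (ii) need not be amenable, so (i) applies for instance to extensions of free odometers. Taking the identity factor in (ii) recovers the case of Cantor actions from \cite{ET,LMW}. Condition (iii) passes to extensions by amenable normal subgroups, and it holds for all wreath products $F_n\wr\Gamma$ with $n\geq2$ (Proposition 6.5).

We do not prove the full conjecture for nonamenable groups, since we cannot remove the iterated logarithm from Theorem A. However, $\nu_G$ is finite for every exact group (Remark 6.6). Thus a counterexample would require an exact group for which $\nu_G$ exceeds every tower of exponentials.

The strategy of halving the number of copies of the target is that of Glasner and Liu \cite{GL}. Without clopen sets, every choice creates a boundary. We work in a factor generated by a few real functions supported in $V$, where all the boundaries made in one step fit into a bounded number of copies of $V$. This is in the spirit of the small boundary technique of Lindenstrauss \cite{L}. To find such a factor without invariant measures, we adapt the averaging argument of Mitchell \cite{Mi} to slowly varying functions. That factor need not be amenable, and then forests cannot in general be oriented in it (compare Marks \cite{Mk}). We therefore set the forests aside during $\log_2k$ halving steps and orient them all at once, at the cost of a few new functions. This replaces $k$ by roughly $\log k$, and the procedure can be repeated.

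\section{The generalized type semigroup of a factor}
All spaces are compact and metrizable. An inequality that holds in the semigroup of a factor of $X$, or of the restriction of the action to a subgroup, also holds in $W(X,G)$ for the preimages. We use this without comment and keep the same names for the preimages.

For a bounded lower semicontinuous function $f\colon\Omega\to\{0,1,2,\dots\}$ on a $G$-space $\Omega$, put $[f]=\sum_{n\geq1}[\{f\geq n\}]$. The next lemma underlies the description of the semigroup in \cite{KMP}. We include the short proof.

\begin{lemma}
For open sets $A_1,\dots,A_n\subset\Omega$ one has $\sum_i[A_i]=[\sum_i1_{A_i}]$. Hence $f\mapsto[f]$ is additive and order preserving.
\end{lemma}
\begin{proof}
We first show that $[A]+[B]=[A\cup B]+[A\cap B]$. Given a compact subset of $A$, choose an open neighborhood $O$ of it with $\overline O\subset A$. Put $O$ and $B\setminus\overline O$ in the sheet of $A\cup B$, and put $A\cap B$ in the other sheet. This proves $\leq$. Given a compact subset of $A\cap B$, choose an open neighborhood $O$ of it with $\overline O\subset A\cap B$. Cover $A\cup B$ by $A$ and $B\setminus\overline O$, and put $B\setminus\overline O$ and $O$ in the sheet of $B$. This proves $\geq$.

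Finally, by repeatedly replacing two of the $A_i$ with their union and intersection, we can make the family decreasing without changing either side of the identity.
\end{proof}

The factor \emph{generated} by $\theta_1,\dots,\theta_q\in C(X,[0,1])$ is the image $\Omega$ of the map $x\mapsto(\theta_a(gx))_{a\leq q,\,g\in G}$. We regard the $\theta_a$ as functions on $\Omega$, and call
\[
P=\sum_a[\{\theta_a>0\}]\in W(\Omega,G)
\]
the \emph{size} of the generating family.

\begin{lemma}
Let $\Omega$ be generated by a family of size $P$.
\begin{enumerate}[label=(\roman*)]
\item Let $Z_\lambda\subset U_\lambda\subset\Omega$ be finitely many pairs with $Z_\lambda$ compact and $U_\lambda$ open. Then there are open sets $A_\lambda,W_\lambda$ such that
\[
Z_\lambda\subset A_\lambda\subset\overline{A_\lambda}\subset U_\lambda,\qquad
\partial A_\lambda\subset W_\lambda\subset U_\lambda,\qquad
\sum_\lambda[W_\lambda]\leq P.
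\]
\item Let a compact set $Z$ be covered by open subsets $O_1,\dots,O_n$ of an open set $O$. Then $Z$ is covered by open sets $Y_i$ with $\overline{Y_i}\subset O_i$ and $\sum_i[Y_i]\leq[O]+P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The sets defined by finitely many conditions $\theta_a(g\omega)>t$ or $\theta_a(g\omega)<t$, with $0<t<1$, form a basis of $\Omega$. Let $A_\lambda$ be a finite union of such sets that covers $Z_\lambda$ and has closure in $U_\lambda$. By tightening the conditions slightly, we may assume that all thresholds $t$, over all conditions and all $\lambda$, are distinct. Surround them by pairwise disjoint open intervals $I_t\subset(0,1)$. Let $W_\lambda$ be the intersection of $U_\lambda$ with the union of the sets $\{\omega:\theta_a(g\omega)\in I_t\}$, taken over the conditions used for $A_\lambda$. Then $\partial A_\lambda\subset W_\lambda$. For fixed $a$, the translates $\{\theta_a\in I_t\}$ of these sets are pairwise disjoint subsets of $\{\theta_a>0\}$. This gives the inequality.

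(ii) Choose compact sets $Z_i\subset O_i$ covering $Z$ and apply (i). The open sets $(A_i\setminus\bigcup_{l<i}\overline{A_l})\cup W_i\subset O_i$ cover $Z$, and the sum of their classes is at most $[O]+P$. Now shrink this cover.
\end{proof}

When there is no invariant measure, \cite[Proposition 3.1 and Theorem 3.7]{M2} give an $n$ with $(n+1)[\Omega]\leq n[\Omega]$. We need a bound on $n$.

\begin{lemma}
Let $S\subset G$ be finite, and suppose that $\Omega$ has no $\langle S\rangle$-invariant probability measure. Then $N[\Omega]\leq(5|S|+2)[\Omega]$ for every $N$.
\end{lemma}
\begin{proof}
By the Hahn--Banach theorem, there are real functions $\eta_g\in C(\Omega)$, $g\in S$, such that $\sum_g(\eta_g-\eta_g\circ g^{-1})$ is strictly positive. After scaling and adding constants, we may assume that $0\leq\eta_g\leq1$ and that this sum is at least $1/q$ for some $q\in\mathbb N$. Fix an irrational $\beta\in(0,1)$. For $1\leq t\leq Nq$, put
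\[
J_t=\{u\in[0,1]:\lfloor tu+\beta\rfloor>\lfloor(t-1)u+\beta\rfloor\}.
\]
Among $n$ consecutive values of $t$, the number with $u\in J_t$ differs from $nu$ by at most $1$. The boundary points of $J_t$ have the form $(l-\beta)/t$ or $(l-\beta)/(t-1)$ with $l\in\mathbb Z$, so each $u$ is a boundary point of at most two of these sets. Hence there are open sets $J_t'\supset\overline{J_t}$ such that each $u$ lies in at most two of the sets $J_t'\setminus J_t$. Put $C_{g,t}=\eta_g^{-1}(\overline{J_t})$ and $O_{g,t}=\eta_g^{-1}(J_t')$.

Start with $f=0$ and perform $Nq$ rounds. In round $t$, for each $g\in S$ in turn, replace $f$ by
\[
(f-1_{C_{g,t}})_++1_{gO_{g,t}}.
\]
At the end of the round, add $1$ to $f$ if $q$ divides $t$. The function $f$ stays lower semicontinuous. Since $f\leq(f-1_{C_{g,t}})_++1_{O_{g,t}}$, the replacements do not decrease $[f]$, by Lemma 2.1. Thus the final function satisfies $N[\Omega]\leq[f]$.

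Fix $\omega$. Consider the last moment at which taking the positive part changed the value at $\omega$, or the beginning if there is no such moment. The value is then $0$. The rest of that round adds at most $|S|+1$. If $n$ full rounds follow, they add at most
\[
\sum_{g\in S}\big((n\eta_g(g^{-1}\omega)+3)-(n\eta_g(\omega)-1)\big)+\frac nq+1\leq4|S|+1 .
\]
Therefore $f\leq5|S|+2$.
\end{proof}

\section{A small factor without invariant measures}
By a theorem of Mitchell \cite{Mi}, on a nonamenable group there is a single bounded function that cannot be averaged to a constant. We need such a function that also varies slowly.

\begin{lemma}
Let $G_0$ be a nonamenable group generated by a finite symmetric set $S$. There are a function $\varphi\colon G_0\to[0,1]$ and a finite set $E\subset G_0$ such that $|\varphi(gy)-\varphi(y)|\leq1/10$ for all $g\in S$ and $y\in G_0$, and
\[
\max_{g,h\in E}\sum_y\sigma(y)\big(\varphi(gy)-\varphi(hy)\big)>\frac12\qquad\text{for every }\sigma\in\Prob(G_0).
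\]
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the set of functions $G_0\to[0,1]$ satisfying the first condition. For a mean $\mean$ on $G_0$, put $(T_\mean\varphi)(g)=\mean(y\mapsto\varphi(gy))$. The operator $T_\mean$ preserves $\mathcal L$ and does not increase the oscillation $\sup\varphi-\inf\varphi$. A composition of two such operators is again one.

Suppose that the lemma fails. Taking weak$^*$ cluster points, we find for each $\varphi\in\mathcal L$ a mean $\mean$ such that $T_\mean\varphi$ has oscillation at most $1/2$. If $\mean$ works for $\varphi_1,\dots,\varphi_{n-1}$ and $\mean'$ works for $T_\mean\varphi_n$, then $T_{\mean'}T_\mean$ works for $\varphi_1,\dots,\varphi_n$. By compactness, a single mean $\mean$ works for all of $\mathcal L$.

Put $D=(S\cup\{1\})^{10}$. For each $A\subset G_0$, the distance to $A$ provides a $\varphi\in\mathcal L$ with $1_A\leq\varphi\leq1_{DA}$. Hence $\mean(g^{-1}A)\leq\sum_{d\in D}\mean(dA)+1/2$ for all $g$. Approximating uniformly by averages of indicator functions, we obtain
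\begin{equation}\label{eq:mean}
\mean\Big(y\mapsto\psi(gy)-\sum_{d\in D}\psi(d^{-1}y)\Big)\leq\frac12
\qquad(\psi\colon G_0\to[0,1],\ g\in G_0).
\end{equation}

By Kesten's theorem \cite{Kes}, there is a finitely supported probability measure $\kappa$ with $\|\lambda(\kappa)\|<1/(4|D|)$, where $\lambda$ is the left regular representation. For finitely supported $\sigma\in\Prob(G_0)$, put $\sigma'=\sum_{d\in D}d^{-1}\sigma$. Then
\[
\sum_g\kappa(g)\sum_y\min\big((g\sigma)(y),\sigma'(y)\big)
\leq\sum_{d\in D}\big\langle\lambda(\kappa)\sqrt\sigma,\lambda(d^{-1})\sqrt\sigma\big\rangle<\frac14 .
\]
Letting $\psi_g$ be the indicator function of $\{g\sigma>\sigma'\}$, we get
\[
\sum_y\sigma(y)\sum_g\kappa(g)\Big(\psi_g(gy)-\sum_{d\in D}\psi_g(d^{-1}y)\Big)>\frac34 .
\]
The left side is affine in $\sigma$. It is also affine and continuous in $(\psi_g)$, which ranges over a compact convex set of $[0,1]$-valued families. By the minimax theorem, one family $(\psi_g)$ makes it at least $3/4$ for all $\sigma$, in particular for all point masses. Applying $\mean$ contradicts \eqref{eq:mean}.
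\end{proof}

From now until the end of Section 5, we fix an amenable action $G\curvearrowright X$, an open set $V\subset X$, and a function $u\in C(X,[0,1])$ with $\{u>0\}=V$. If $u$ belongs to the generating family of a factor $\Omega$, we regard $V$ as an open subset of $\Omega$ and write $b=[V]\in W(\Omega,G)$.

\begin{definition}
Let $p,k\in\mathbb N$. A \emph{$(p,k)$-factor} is a factor $\Omega$ of $X$, together with a finite generating family that contains $u$, such that in $W(\Omega,G)$ the size of the family is at most $pb$, and $(k+1)[\Omega]\leq kb$.
\end{definition}

In a $(p,k)$-factor one has $kb+[\Omega]\leq kb$. Hence $N[\Omega]\leq kb$ for all $N$.

\begin{proposition}
Suppose that $G$ has a nonamenable subgroup with $s$ generators and that $k$ translates of $V$ cover $X$. Then there is a $(2,12(s+k)^2)$-factor.
\end{proposition}
\begin{proof}
Choose $F\subset G$ with $|F|\leq k$ and $F^{-1}V=X$. Choose a symmetric set $S\supset F$ with $|S|\leq2(s+k)$ that generates a nonamenable subgroup $G_0$. Take $\varphi$ and $E$ from Lemma 3.1. The action of $G_0$ is amenable, so there is a continuous map $\pi\colon X\to\Prob(G_0)$ with $\|\pi_{gx}-g\pi_x\|_1<1/30$ for $g\in E\cup S$. Put $f(x)=\sum_y\pi_x(y)\varphi(y)$, and let $\Omega$ be generated by $u$ and $uf$. This family has size at most $2b$.

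The function
\[
\tilde f(x)=\frac{\sum_{g\in F}u(gx)f(gx)}{\sum_{g\in F}u(gx)}
\]
is continuous on $\Omega$. Since $|f(gx)-f(x)|\leq4/30$ for $g\in F$, we have $|\tilde f-f|\leq4/30$. Consequently
\[
\Big|\tilde f(gx)-\sum_y\pi_x(y)\varphi(gy)\Big|\leq\frac16\qquad(g\in E,\ x\in X).
\]
Suppose that $\mu$ is a $G_0$-invariant probability measure on $\Omega$. Lift it to a probability measure on $X$, and let $\sigma$ be the integral of $\pi_x$ against the lift. Then $\sum_y\sigma(y)\varphi(gy)$ is within $1/6$ of $\int\tilde f\,d\mu$ for all $g\in E$, which contradicts Lemma 3.1.

So Lemma 2.3 applies, and $N[\Omega]\leq(5|S|+2)kb\leq12(s+k)^2b$ for all $N$.
\end{proof}

\section{Graphs of translations}
A \emph{graph} on $\Omega\times I$ consists of the following data:
\begin{itemize}
\item a finite set of \emph{types} $e$, with an involution $e\mapsto\bar e$ that has no fixed points;
\item translations $t_e$ with $t_{\bar e}=t_e^{-1}$;
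\item \emph{domains} $D_e$, contained in the source sheet of $t_e$, with $t_eD_e=D_{\bar e}$.
\end{itemize}
The \emph{degree} of a point is the number of domains containing it. A \emph{path} from $v$ is a word $e_1\cdots e_n$ with $v\in D_{e_1}$, $t_{e_1}v\in D_{e_2}$, and so on. It is a \emph{cycle} if it is nonempty and cyclically reduced, it ends in the sheet of $v$, and the product of the corresponding elements of $G$ is $1$. This condition refers to group elements and not to points, so it is unaffected by passing to an extension.

\begin{lemma}
Let $G\curvearrowright X$ be amenable, and fix the types and translations of a graph on $X\times I$. There is an $r\in\mathbb N$ with the following property. If the domains are closed and there is no cycle of length at most $r$, then there are continuous functions $q_e\colon X\times I\to[0,1]$ with
\begin{equation}\label{eq:sparse}
\sum_eq_e\leq1\qquad\text{and}\qquad q_e(v)+q_{\bar e}(t_ev)\geq\tfrac45\quad(v\in D_e).
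\end{equation}
\end{lemma}
\begin{proof}
Write $t_e(x,i_e)=(g_ex,j_e)$. Choose a finite set $E$ and a continuous map $\pi\colon X\to\Prob(E)$ with $\|\pi_{g_ex}-g_e\pi_x\|_1<1/5$ for all $e$ and $x$. Put $r=|E||I|$.

For $z\in X$, let $\Gamma_z$ be the finite multigraph on $E\times I$ in which $(h,i_e)$ is joined to $(g_eh,j_e)$ whenever $h,g_eh\in E$ and $(hz,i_e)\in D_e$. It is a forest. So each of its edges can be assigned to one of its endpoints in such a way that every vertex receives at most one edge. Since the domains are closed, $\Gamma_{z'}\subset\Gamma_z$ for all $z'$ near $z$. A partition of unity therefore gives continuous functions $c_e(\,\cdot\,,h,i)\colon X\to[0,1]$ with $\sum_ec_e(z,h,i)\leq1$ and with $c_e(z,h,i_e)+c_{\bar e}(z,g_eh,j_e)=1$ on the edges of $\Gamma_z$.

Put $q_e(x,i)=\sum_{h\in E}\pi_x(h)c_e(h^{-1}x,h,i)$. Then $\sum_eq_e\leq1$. For $v=(x,i_e)\in D_e$ we have
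\[
q_e(v)+q_{\bar e}(t_ev)\geq\sum_h\min\big(\pi_x(h),\pi_{g_ex}(g_eh)\big)\geq\tfrac45 .\qedhere
\]
\end{proof}

Suppose now that we are given finitely many translations $s_\lambda$ from sheets of $\Omega\times I$ to sheets of $\Omega\times J$, and open subsets $A_\lambda$ of their source sheets. We call $(v,\lambda)$ a \emph{claim} of $v$ if $v\in A_\lambda$. The \emph{conflict graph} has a type $(\lambda,\mu)$ for each ordered pair of distinct indices with the same target sheet, and
\[
t_{\lambda\mu}=s_\mu^{-1}s_\lambda,\qquad D_{\lambda\mu}=A_\lambda\cap t_{\lambda\mu}^{-1}A_\mu .
\]
If $v\in D_{\lambda\mu}$, then the claims $(v,\lambda)$ and $(t_{\lambda\mu}v,\mu)$ compete for the same point. The next lemma resolves these conflicts outside a small set $R$ and a set $M$ which meets no short cycle.

\begin{lemma}
Let $\Omega$ be generated by a family of size $P$. Let $Z_\lambda\subset U_\lambda$ be compact and open subsets, respectively, of the source sheet of $s_\lambda$. Suppose that no point lies in three of the sets $s_\lambda U_\lambda$, and let $r\in\mathbb N$. Then there are open sets $A_\lambda,A_\lambda',R,M\subset\Omega\times I$, with $Z_\lambda\subset A_\lambda\subset U_\lambda$ and $A_\lambda'\subset A_\lambda$, such that:
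\begin{enumerate}[label=(\roman*)]
\item $\Omega\times I=R\cup M\cup\bigcup_\lambda A_\lambda'$ and $[R]\leq2P$;
\item $s_\lambda A_\lambda'$ is disjoint from $s_\mu A_\mu'$ and from $s_\mu(A_\mu\cap M)$ whenever $\lambda\neq\mu$;
\item each $D_{\lambda\mu}\cap M$ is closed in $M$, and no cycle of length at most $r$ in the conflict graph passes through $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $A_\lambda$ and $W_\lambda$ from Lemma 2.2(i), and put
\[
R=\bigcup_\lambda W_\lambda\cup\bigcup_{(\lambda,\mu)}\big(U_\lambda\cap t_{\lambda\mu}^{-1}W_\mu\big).
\]
For fixed $\mu$, the sets $s_\lambda U_\lambda\cap s_\mu W_\mu$ with $\lambda\neq\mu$ are pairwise disjoint. Hence $[R]\leq2\sum_\mu[W_\mu]\leq2P$. The closed set $\Sigma=\bigcup\partial D_{\lambda\mu}$ is contained in $R$.

Choose a continuous function $\rho_0\colon\Omega\times I\to[0,2r+1]$ that vanishes on $\Sigma$ and equals $2r+1$ outside $R$. Put
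\[
\rho(v)=\min\{\rho_0(v')+n:\text{there is a path of length }n\geq0\text{ from }v\text{ to }v'\}.
\]
This function is upper semicontinuous, because the domains are open. To see that it is lower semicontinuous, let $v_l\to v$. After passing to a subsequence, the same word realizes all the values $\rho(v_l)$. This word can be followed from $v$ either to its end or until it reaches $\Sigma$. In both cases $\rho(v)\leq\liminf\rho(v_l)$. Thus $\rho$ is continuous.

If $\rho(v)>2r$, then no path of length at most $2r$ from $v$ meets $\Sigma$. So the set of such paths is locally constant on $\{\rho>2r\}$. Let $Q$ be the set of points lying on a cycle of length at most $r$, and put $M=\{\rho>2r\}\setminus Q$. Then $M$ is open and satisfies (iii).

We select claims of two kinds, and let $A_\lambda'$ be the set of $v$ for which $(v,\lambda)$ is selected.

\emph{First kind.} Select $(v,\lambda)$ if $v\in D_{\lambda\mu}$ and $\rho(t_{\lambda\mu}v)<\min(\rho(v),2r)$ for some $\mu$. This is an open condition. If $v\notin R$ and $\rho(v)<2r+1$, then a path realizing $\rho(v)$ is nonempty, and its first step gives such a claim. Two claims of this kind never compete. Moreover, a claim competing with one of this kind belongs to a point where $\rho<2r$.

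\emph{Second kind.} Regard reduced words in the types as elements of a free group, with $\bar e=e^{-1}$, and fix a left-invariant total order on this group. Let $v\in Q$ with $\rho(v)>2r$. Among the reduced paths from $v$ of length at most $r$ that stay in $Q$, let $\gamma_v$ be the greatest. It is nonempty, because either a cycle through $v$ or its inverse is greater than $1$. If $\gamma_v$ begins with $(\lambda,\mu)$, select $(v,\lambda)$. This choice is locally constant, and the claim competing with it belongs to a point of $Q$.

Suppose that two claims of the second kind compete. Then $\gamma_v=e\gamma$ and $\gamma_{t_ev}=\bar e\gamma'$ as reduced words, for some $v$ and $e$. By maximality, $\gamma\leq\bar e\gamma'$ and $\gamma'\leq e\gamma$. By left invariance, $\gamma'=e\gamma$. This is impossible, since $\bar e\gamma'$ is reduced.

These observations prove (ii). Every point with $\rho=2r+1$ lies in $M$ or has a claim of the second kind, which completes the proof of (i).
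\end{proof}

\section{Reducing the number of copies and the proof of Theorem A}
Let $\Omega$ be a factor of $X$. We call a graph on $\Omega\times I$ \emph{sparse} if its domains are open and its pull-back to $X\times I$ admits continuous functions $q_e$ as in \eqref{eq:sparse}. These functions need not be defined on $\Omega\times I$.

\begin{lemma}
Let $\Omega$ be a $(p,k)$-factor. Let $Z\subset O\subset V$ be compact and open subsets of $\Omega$, respectively, and suppose that $2N^2[O]\leq2cb$, where $N,c\in\mathbb N$. Put $I=\{1,\dots,N\}$. Then there are
\begin{itemize}
\item an open set $O'\subset V$ with $N[O']\leq(c+2p)b$,
\item an open set $Y\subset V\times I$ with $[Y]\leq(p+1)b$, and
\item a sparse graph whose domains lie in $Y$,
\end{itemize}
such that every point of $Z\setminus O'$ is the projection of a point of degree at least $N$.
\end{lemma}
\begin{proof}
Regard the $2N^2$ copies of $Z$ as $2N$ copies of $Z\times I$, and identify the $2c$ copies of $V$ in pairs. We obtain $Z_\lambda\subset U_\lambda$ and $s_\lambda$ as in Lemma 4.2, such that $s_\lambda U_\lambda\subset V\times\{1,\dots,c\}$ and each point of $Z\times I$ lies in at least $2N$ of the sets $Z_\lambda$. Choose $r$ by Lemma 4.1 for the translations $t_{\lambda\mu}$ on $X\times I$, and apply Lemma 4.2.

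Let $O_1$ be the open set of $\omega\in V$ with $\{\omega\}\times I\subset R\cup\bigcup_\lambda A_\lambda'$. The compact set $Z\setminus O_1$ is covered by the open sets $\{\omega\in V:(\omega,i)\in M\}$, $i\in I$. By Lemma 2.2(ii), there is an open set $Y$ with
\[
\overline Y\subset M\cap(V\times I),\qquad[Y]\leq(p+1)b,
\]
whose projection contains $Z\setminus O_1$. Choose an open set $Y_0$ with $\overline{Y_0}\subset Y$ whose projection also contains $Z\setminus O_1$.

The conflict graph restricted to $\overline Y$ has closed domains and no cycle of length at most $r$. By Lemma 4.1, its restriction to $Y$ is sparse.

Let $A_\lambda''$ be the set of $v\in A_\lambda\cap Y_0$ such that $(v,\lambda)$ competes with no claim of a point of $\overline{Y_0}$. It is open by Lemma 4.2(iii). The sets $s_\lambda(A_\lambda'\cup A_\lambda'')$ are pairwise disjoint, by the definition of $A''_\lambda$ and Lemma 4.2(ii). Define
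\[
O'=\Big\{\omega\in V:\sum_{i\in I}\Big(1_R+\sum_\lambda1_{A_\lambda'\cup A_\lambda''}\Big)(\omega,i)\geq N\Big\}.
\]
This set is open and contains $O_1$. By Lemma 2.1, $N[O']\leq[R]+cb\leq(c+2p)b$.

If $\omega\in Z\setminus O'$, then some point $v=(\omega,i)$ lies in $Y_0$. It has at least $2N$ claims, and it lies in fewer than $N$ of the sets $A_\lambda''$. So at least $N$ of its claims compete with claims of points of $\overline{Y_0}\subset Y$.
\end{proof}

\begin{proposition}
If there is a $(p,k)$-factor, then there is an $(11p,k')$-factor with $k'=\lfloor10p(1+\log_2k)\rfloor$.
\end{proposition}
\begin{proof}
Let $\Omega$ be a $(p,k)$-factor. Finitely many translates of $V$ cover $\Omega$. So there are an open set $V_0$ with $\overline{V_0}\subset V$ and an $n$ with $[\Omega]\leq n[V_0]$. Put $N=n(k'+1)+10$ and $t=\lceil\log_2k\rceil$.

\emph{Step 1: halving $t$ times.} Define
\[
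N_t=N,\quad N_{i-1}=2N_i^2,\qquad k_0=k,\quad k_i=\lceil k_{i-1}/2\rceil+2p .
\]
Since $k_i-(4p+1)\leq\frac12(k_{i-1}-(4p+1))$, we have $k_t\leq4p+2$. Start with $Z_0=\overline{V_0}$ and $O_0=V$, so that $N_0[O_0]\leq k_0b$. Given $Z_{i-1}\subset O_{i-1}$ with $N_{i-1}[O_{i-1}]\leq k_{i-1}b$, apply Lemma 5.1 with $N_i$ in place of $N$. It gives an open set $O_i$ with $N_i[O_i]\leq k_ib$, and a sparse graph. Obtain $Z_i$ from $Z_{i-1}$ by removing the projections of all points of degree at least $N$ in this graph. Then $Z_i$ is a compact subset of $O_i$.

Take the disjoint union of the $t$ graphs. This is a sparse graph whose domains lie in an open set $Y\subset V\times I$, for some finite $I$, and
\begin{equation}\label{eq:two}
[Y]\leq t(p+1)b,\qquad N[O_t]\leq(4p+2)b .
\end{equation}
Let $Y^*$ be the open set of points of degree at least $N$. Its projection contains $\overline{V_0}\setminus O_t$. By Lemma 2.2(ii), there is an open set $T\subset Y^*$ with $[T]\leq(p+1)b$ whose projection contains $\overline{V_0}\setminus O_t$. Choose an open set $T_0$ with $\overline{T_0}\subset T$ and the same covering property. Choose a continuous $\chi\colon\Omega\times I\to[0,1]$ that equals $1$ on $T_0$ and vanishes outside $T$.

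\emph{Step 2: recording the orientation with five functions.} Number the types $1,\dots,\Delta$, and let $q_e$ be as in \eqref{eq:sparse}. (If there are no types, then $T$ is empty and this step is vacuous.) For $v\in X\times I$, define a strictly increasing function on $[0,\Delta]$ by
\[
\Phi_v(z)=\frac z\Delta+\sum_{e=1}^{\Delta}q_e(v)\min\big(1,(z-e+1)_+\big).
\]
Put $\tau_j(v)=\Phi_v^{-1}\big(j\,\Phi_v(\Delta)/6\big)$ for $j=1,\dots,5$. These functions of $v$ are continuous. If $q_e(v)\geq2/5$, then $\Phi_v$ increases by more than $1/3\geq\Phi_v(\Delta)/6$ on $[e-1,e]$. So in that case $[e-1,e]$ contains some $\tau_j(v)$.

Add the functions $(\chi\tau_j/\Delta)(\,\cdot\,,i)$, for $j\leq5$ and $i\in I$, to the generating family, and let $\Omega'$ be the resulting factor. The new family has size at most $pb+5[T]\leq11pb$. Over $T_0$, the $\tau_j$ are continuous functions on $\Omega'\times I$. Therefore
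\[
D_e'=\{v\in D_e\cap T_0:\tau_j(v)\notin[e-1,e]\text{ for }j=1,\dots,5\}
\]
is open in $\Omega'\times I$. Every point of $T_0$ lies in at least $N-10$ of these sets.

On the other hand, suppose that $w\in X\times I$ lies over $t_eD_e'$. Then $q_e(t_e^{-1}w)<2/5$, and so $q_{\bar e}(w)>2/5$. For a given $w$ this can happen for at most two types $e$. Hence every point of $Y$ lies in at most two of the sets $t_eD_e'$. By Lemma 2.1,
\[
(N-10)[T_0]\leq\sum_e[D_e']\leq2[Y]\qquad\text{in }W(\Omega',G).
\]

\emph{Step 3: conclusion.} We have $[V_0]\leq[O_t]+[T_0]$. By \eqref{eq:two},
\[
(k'+1)[\Omega']\leq(N-10)[V_0]\leq\big(4p+2+2t(p+1)\big)b\leq k'b .\qedhere
\]
\end{proof}

\begin{theorem}
Let $G\curvearrowright X$ be amenable, and suppose that $G$ has a nonamenable subgroup with $s$ generators. If $k$ translates of an open set $V$ cover $X$, then $N[X]\leq100^{\,2+\log^*(s+k)}[V]$ for every $N$.
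\end{theorem}
\begin{proof}
Propositions 3.3 and 5.2 give $(2\cdot11^j,k_j)$-factors for all $j\geq0$, where
\[
k_0=12(s+k)^2,\qquad k_{j+1}\leq20\cdot11^j(1+\log_2k_j).
\]
Put $\ell_0=k_0$ and $\ell_{j+1}=\max(1,\log_2\ell_j)$. If $k_j\leq100^j\ell_j$, then
\[
k_{j+1}\leq20\cdot11^j(2+7j)\,\ell_{j+1}\leq100^{j+1}\ell_{j+1}.
\]
So $k_j\leq100^j\ell_j$ for all $j$. For $j=\log^*k_0$ we have $\ell_j=1$. Finally, $s+k\geq3$, and $\log^*(12x^2)\leq2+\log^*x$ for every integer $x\geq3$.
\end{proof}

\section{Markers and the proofs of Theorems B and C}
When the acting group is amenable, the functions $q_e$ exist on the factor itself. This gives a form of the Glasner--Liu theorem with an error term.

\begin{lemma}
Let $H$ be a countable amenable group, and let $\Omega$ be an $H$-space generated by a family of size $P$. For $a,c\in W(\Omega,H)$, the inequality $3a\leq2c$ implies $a\leq c+2P$. Consequently, $3^ka\leq kP$ implies $a\leq5P$.
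\end{lemma}
\begin{proof}
Let $Z$ be a compact subset of an open set representing $a$. From $3a\leq2c$ we obtain $Z_\lambda\subset U_\lambda$ and $s_\lambda$ as in Lemma 4.2, such that every point of $Z$ lies in at least three of the sets $Z_\lambda$, and the sets $s_\lambda U_\lambda$ lie in an open set representing $c$. The action on $\Omega$ is amenable. Choose $r$ by Lemma 4.1 for this action, and apply Lemma 4.2.

Choose an open set $Y\supset Z\setminus(R\cup\bigcup_\lambda A_\lambda')$ with $\overline Y\subset M$. Let $q_{\lambda\mu}$ be functions as in \eqref{eq:sparse} for the conflict graph restricted to $\overline Y$. Put
\[
A_\lambda''=\{v\in A_\lambda\cap Y:q_{\lambda\mu}(v)<2/5\text{ for all }\mu\}.
\]
By \eqref{eq:sparse} and Lemma 4.2(ii), the sets $s_\lambda(A_\lambda'\cup A_\lambda'')$ are pairwise disjoint. A point of $Z\cap Y$ has at least three claims, and at most two of them violate the condition above. So $R$ and the sets $A_\lambda'\cup A_\lambda''$ cover $Z$. This proves $a\leq c+2P$.

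For $k\geq6$, it follows that $3^ka\leq kP$ implies $3^{k-1}a\leq(\lceil k/2\rceil+2)P\leq(k-1)P$. The last assertion follows by induction on $k$.
\end{proof}

\begin{proposition}
Let $G$ act on $X$, and let $S\ni1$ be a finite symmetric subset of $G$ generating a nonamenable subgroup. Let $U\subset X$ be open, and let $F\subset G$ be finite with $F^{-1}U=X$. For $m\in\mathbb N$ put
\[
L=3^{|F|}m,\qquad K_0=FS^{L|F|^2},\qquad K=K_0^{-1}K_0 .
\]
Then $m[T]\leq5[U]$ for every $K$-marker $T$.
\end{proposition}
\begin{proof}
The sets $K_0T_i$ are pairwise disjoint. So it suffices to prove that $m[T_i]\leq5[U\cap K_0T_i]$ for each $i$. Write $H=H_i$.

Since $H$ is amenable, the $\langle S\rangle$-orbit of the trivial coset in $G/H$ is infinite. Hence $S^{L|F|^2}$ meets more than $L|F|^2$ cosets. Each set $F^{-1}FwH$ consists of at most $|F|^2$ cosets. We can therefore choose $w_1,\dots,w_L\in S^{L|F|^2}$ successively so that the sets $Fw_lH$ are pairwise disjoint.

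For each coset $\xi\in G/H$ that meets $K_0$, choose a representative $c_\xi$ and put $U_\xi=U\cap(K_0\cap\xi)T_i$. These open sets are pairwise disjoint, by the definition of a marker. Choose $\theta_\xi\in C(X,[0,1])$ with $\{\theta_\xi>0\}=c_\xi^{-1}U_\xi$. Let $\Omega$ be the factor of the $H$-action on $X$ generated by the $\theta_\xi$, and let $P$ be the size of this family.

For $l\leq L$ and $g\in F$, write $gw_l=c_\xi h$ with $h\in H$, and put $O_{l,g}=\{\omega\in\Omega:\theta_\xi(h\omega)>0\}$. Let $O=\bigcap_l\bigcup_gO_{l,g}$. If $x\in T_i$, then for every $l$ there is a $g\in F$ with $gw_lx\in U$. So the preimage of $O$ contains $T_i$.

Each coset $\xi$ arises from at most $|F|$ pairs $(l,g)$. Hence
\[
L[O]\leq\sum_{l,g}[O_{l,g}]\leq|F|P\qquad\text{in }W(\Omega,H).
\]
Lemma 6.1 gives $m[O]\leq5P$. In $W(X,G)$ we conclude that $m[T_i]\leq5\sum_\xi[U_\xi]\leq5[U\cap K_0T_i]$.
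\end{proof}

\begin{theorem}
Let $G\curvearrowright X$ be a minimal amenable action of a countable nonamenable group. Suppose that there is a $j$ such that, for every finite $K\subset G$, the space $X$ is covered by $\exp_j(|K|)$ translates of some $K$-marker. Then $N[X]\leq[U]$ for every $N$ and every nonempty open set $U$. In particular, the action has dynamical comparison.
\end{theorem}
\begin{proof}
There is no invariant probability measure, so $X$ is infinite. By minimality it has no isolated points, and every orbit meets $U$ in infinitely many points. Hence there is a nonempty open set $U_1$ with $5[U_1]\leq[U]$.

Choose a finite set $F$ with $F^{-1}U_1=X$, and choose $S$ as in Proposition 6.2. The set $K$ in that proposition has at most $2^{Cm}$ elements, where $C$ does not depend on $m$. Thus, for all large $m$, there is an open set $T$ with $m[T]\leq5[U_1]\leq[U]$ such that $X$ is covered by $k$ translates of $T$, where $|S|+k\leq\exp_{j+2}(m)$. By Theorem 5.3,
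\[
N[X]\leq100^{\,j+4+\log^*m}[T]\qquad\text{for all }N.
\]
The coefficient on the right is at most $m$ when $m$ is large.
\end{proof}

\begin{corollary}
The conclusion of Theorem 6.3 holds for a minimal amenable action of a countable nonamenable group in each of the cases \emph{(i)--(iii)} of Theorem C. If the action is also topologically free, then $C(X)\rtimes_rG$ is a Kirchberg algebra satisfying the UCT.
\end{corollary}
\begin{proof}
We verify the hypothesis of Theorem 6.3. We may assume that $K$ is symmetric and contains $1$. Note that the preimage of a $K$-marker under a factor map is a $K$-marker.

(i) Szab\'o \cite[Sections 3 and 4]{Sz} proved the following marker lemma. For a free action of a countably infinite group on a compact metrizable space of dimension at most $d$, and for a finite subset $K$ of the group, there is an open set $O$ such that the sets $gO$, $g\in K$, are pairwise disjoint and $(d+1)|K^{-1}K|$ translates of $O$ cover the space. Such a set is a $K$-marker with trivial subgroup.

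(ii) Every point of the factor has a clopen neighborhood $O$ such that $gO\cap O=\emptyset$ for all $g\in K$ outside the stabilizer of that point. Choose a finite cover $O_1,\dots,O_n$ by such sets, and put $T_i=O_i\setminus K(T_1\cup\dots\cup T_{i-1})$. Then $T=\bigsqcup_iT_i$ is a $K$-marker, and $KT$ is the whole factor.

(iii) Take $a$, $A$ and $H$ as in Definition 1.3. Choose a continuous map $\pi\colon X\to\Prob(G)$ with $\|\pi_{gx}-g\pi_x\|_1<1/15$ for $g\in K\cup\operatorname{supp}a$. Put $T=\{x:\pi_x(A)>3/5\}$. For every $x$ we have
\[
\sum_ga(g)\pi_{gx}(A)>\frac23-\frac1{15}=\frac35 .
\]
So $\nu_G(K)$ translates of $T$ cover $X$. If $g\in K$ and both $x$ and $gx$ lie in $T$, then $\pi_x(A)+\pi_x(g^{-1}A)>1$, and hence $g\in H$. Thus $T$ is a $K$-marker.

For the last assertion, the crossed product is simple and purely infinite by \cite{M1}, nuclear by \cite{AD}, and satisfies the UCT by \cite{Tu}.
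\end{proof}

\begin{proposition}
Let $\Lambda$ be a nonabelian free group of finite rank and let $\Gamma$ be any countable group. Suppose that $G$ has an amenable normal subgroup with quotient $\Lambda\wr\Gamma$. Then $\nu_G(K)\leq(6|K|)^{2|K|}$ for every nonempty finite $K\subset G$. Hence every minimal amenable action of $G$ has dynamical comparison.
\end{proposition}
\begin{proof}
We can pull back $A$ and $H$ from the quotient and lift $a$. So we may assume that $G=\Lambda\wr\Gamma$.

This group acts on $(\partial\Lambda)^\Gamma$, and the fixed set of each nontrivial element is nowhere dense. Choose a point $z$ that is moved by all $g\in K\setminus\{1\}$. Each coordinate of $gz$ depends on only one coordinate of $z$. Hence there are a set $I\subset\Gamma$ with $1\leq|I|\leq2|K|$ and clopen neighborhoods $A_i$ of $z_i$, $i\in I$, such that the cylinder they define is disjoint from its translates by $K\setminus\{1\}$.

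Any proper closed subset of $\partial\Lambda$ can be translated into any nonempty open subset. So for each $i\in I$ there are $3|I|$ elements $h$ of the $i$-th copy of $\Lambda$ for which the sets $h^{-1}(\partial\Lambda\setminus A_i)$ are pairwise disjoint. Let $a$ be the product of the uniform distributions on these lists. It moves any given point into the cylinder with probability at least $2/3$. Let $A$ be the preimage of the cylinder under an orbit map, and let $H=\{1\}$.
\end{proof}

\begin{remark}
The number $\nu_G(K)$ is finite whenever $G$ is exact, and in particular whenever $G$ has an amenable action on a compact space. Indeed, the action on the Furstenberg boundary is then amenable \cite{KK}, so the stabilizer $H$ of a boundary point is amenable. Choose a clopen neighborhood $O$ of this point with $gO\cap O=\emptyset$ for $g\in K\setminus H$. By minimality and strong proximality, every probability measure on the boundary gives mass greater than $2/3$ to some set $g^{-1}O$. By the Hahn--Banach theorem, some convex combination of the functions $1_{g^{-1}O}$ is at least $2/3$ everywhere. Its coefficients define $a$, and we let $A$ be the preimage of $O$ under an orbit map.

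This argument gives no bound on the support of $a$. We do not know whether condition (iii) of Theorem C holds for all exact groups. By Corollary 6.4, a positive answer would settle the conjecture for all nonamenable groups.
\end{remark}

\end{document}
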